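# Blind Over-the-Air Computation via Randomly Initialized Wirtinger Flow with Sample Size Linear in the Number of Nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blind over-the-air computation recovers the sum of $s$ data vectors of length $N$ from their superposition over unknown channels of length $K$. Existing guarantees for gradient methods in this model need a sample size $m$ of order $s^2(K+N)$, although there are only $s(K+N-1)$ degrees of freedom. We remove the extra factor $s$, with no restriction on the size of $s$ relative to $K$ and $N$. In the noiseless model, randomly initialized Wirtinger flow converges with high probability once $m\ge\mu^2\kappa^4s(K+N)\,\mathrm{polylog}(m)$, where $\mu$ is the incoherence and $\kappa$ is the condition number. The step size and the convergence rate depend only on $\log m$. No regularization, resampling or injected noise is used. The main tool is a change of measure on whole trajectories of the algorithm.

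## I. Introduction

A fusion center in an Internet-of-Things network often needs only a function of the sensor readings. Over-the-air computation obtains it from simultaneous transmissions, but normally requires an estimate of every channel. Dong, Shi and Ding [1] introduced *blind over-the-air computation* (BlairComp) to avoid this overhead. Its mathematical core is blind demixing, the multi-user form of the blind deconvolution model of [2].

One line of work treats blind demixing by convex relaxation. Ling and Strohmer [3] proved recovery with a sample size quadratic in $s$. Jung, Krahmer and Stöger [4] reduced it to $s(K\log K+\mu^2N)\log^3m$. These programs have $sKN$ unknowns.

A second line runs gradient methods on the original $s(K+N)$ unknowns. Regularized gradient descent [5] and Wirtinger flow [6], both spectrally initialized, are known to succeed with a sample size quadratic in $s$. Both papers expect linear scaling to hold. For random initialization, the main theorem of [1] (see also [7]) assumes
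$$m\gtrsim\mu^2\kappa^4s^2\max\{K,N\}\log^{12}m .$$
It uses a step of order $1/s$ and gives accuracy $\varepsilon$ in $O(s\log\max\{K,N\}+s\kappa\log(1/\varepsilon))$ iterations. The demixing results [8], [9] concern other measurement models. Analogous quadratic barriers have been removed for matrix sensing [10] and matrix completion [11], using data-dependent initializations.

This paper proves linear scaling in $s$ for the algorithm of [1]. To our knowledge, this scaling was not known for any gradient method in this model, under any initialization. The analysis has two stages:

- **Stage I:** within $O(\log^4m)$ iterations, every node leaves its saddle region and the error becomes polynomially small.
- **Stage II:** the error contracts linearly, for any step size up to $1/2$.

The difficulty is that, among $s$ random starting points, some have a much smaller overlap with the signal than the interference they receive. Nearby trajectories then separate quickly, so trajectories with a common starting point are hard to compare. We instead adjust the starting point so that a perturbed trajectory stays close to the original one, and we bound the resulting change of probability.

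Several ideas come from earlier work. The split into signal and perpendicular components follows [12], [1]. Leave-one-out sequences are used as in [13], and families of auxiliary sequences indexed by a net appear in [10]. Showing that the stuck set is thin by comparing two trajectories is an idea of [14]. Following a shadowing direction and accounting for its divergence comes from linear response theory [15], [16]. Controlling adaptivity by a likelihood ratio is in the spirit of [17]. We use no result of [1].

*Notations.* We write $L=\log m$ and $n=K+N$. The relation $x\lesssim y$ means $x\le O(1)y$, and $x\preceq y$ means $x\le L^{O(1)}y$. A star denotes a complex conjugate or an adjoint, and $\dagger$ a pseudo-inverse. The norm $\|\cdot\|$ is Euclidean for vectors and for tuples of vectors or matrices. It is the operator norm for a single matrix or operator. For tuples, $uv^{\mathsf H}=(u_iv_i^{\mathsf H})_i$ and $\|u\|_{\max}=\max_i\|u_i\|$. Derivatives and divergences are taken over $\mathbb R$.

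## II. Problem Formulation

### A. Blind Over-the-Air Computation

Node $i$ sends $\bar x_i\in\mathbb C^N$ through an unknown channel $\bar h_i\in\mathbb C^K$. The fusion center wants $\bar\theta=\sum_i\bar x_i$ and observes
$$y_j=\sum_{i=1}^sb_j^{\mathsf H}\bar h_i\bar x_i^{\mathsf H}a_{ij},\qquad1\le j\le m .$$
The $a_{ij}\sim\mathcal{CN}(0,I_N)$ are independent, and $A_i$ is the matrix with rows $a_{ij}^{\mathsf H}$. The matrix $B$ with rows $b_j^{\mathsf H}$ consists of the first $K$ columns of the unitary DFT matrix. Since we study exact convergence, the measurements are noiseless.

### B. Nonconvex Estimation

Put $\mathcal A_i(Y)=(b_j^{\mathsf H}Ya_{ij})_j$. For a tuple $Y$, put $\mathcal AY=\sum_i\mathcal A_i(Y_i)$. Then $\mathcal A_i^*r=B^{\mathsf H}\mathrm{diag}(r)A_i$. The loss is $\|\mathcal A(hx^{\mathsf H})-y\|^2$.

Each pair $(h_i,x_i)$ is determined only up to scale. As in [1], the estimate is $\theta=\sum_ic_ix_i$, where the alignment parameter $c_i$ minimizes $\|h_i/c_i^*-\bar h_i\|^2+\|c_ix_i-\bar x_i\|^2$.

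## III. Main Approach

### A. Randomly Initialized Wirtinger Flow

Draw $h_i^0\sim\mathcal{CN}(0,I_K/K)$ and $x_i^0\sim\mathcal{CN}(0,I_N/N)$, independently of each other and of the design. With $\Xi_i^t=\mathcal A_i^*(\mathcal A(h^tx^{t\mathsf H})-y)$, the update of [1] is
$$h_i^{t+1}=h_i^t-\eta\frac{\Xi_i^tx_i^t}{\|x_i^t\|^2},\qquad x_i^{t+1}=x_i^t-\eta\frac{\Xi_i^{t\mathsf H}h_i^t}{\|h_i^t\|^2}.\tag{1}$$

### B. Theoretical Analysis

We keep the normalization $\|\bar h_i\|=\|\bar x_i\|$ and $\max_i\|\bar x_i\|=1$ of [1].

**Definition 1.** The condition number is $\kappa=1/\min_i\|\bar x_i\|$. The incoherence is $\mu=\sqrt m\max_{i,j}|b_j^{\mathsf H}\bar h_i|/\|\bar h_i\|$.

**Theorem 1.** *There is an absolute constant $C$ such that the following holds. Let $\eta=\log^{-3}m$, let $\min\{K,N\}\ge\log^3m$, and suppose that*
$$m\ge C\mu^2\kappa^4\,s\,(K+N)\log^Cm .\tag{2}$$
*Then, with probability at least $1-m^{-10}$:*

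1. *For all $t\ge0$,*
$$\mathrm{err}_t:=\max_i\frac{\|h_i^tx_i^{t\mathsf H}-\bar h_i\bar x_i^{\mathsf H}\|_F}{\|\bar h_i\bar x_i^{\mathsf H}\|_F}\le C\kappa^2(\log m)^{3/2}\Big(1-\frac\eta2\Big)^t .$$
2. *If $\mathrm{err}_t\le1/2$, then $\|\theta^t-\bar\theta\|\le3\,\mathrm{err}_t\sum_i\|\bar x_i\|$.*
3. *If the step is raised to $1/2$ at time $T=\lceil20\log^4m\rceil$, then $\mathrm{err}_t\le(3/4)^{t-T}$ for $t\ge T$.*

The tuples of $s$ rank-one matrices form a complex manifold of dimension $s(K+N-1)$, so identifiability requires $m\ge s(K+N-1)$. For bounded $\mu$ and $\kappa$, condition (2) is therefore optimal up to logarithms. By item 3, accuracy $\varepsilon$ takes $O(\log^4m+\log(1/\varepsilon))$ iterations.

The lower bound on $K$ and $N$ can always be arranged by padding the unknowns with zeros. The receiver then uses more DFT columns and draws the extra Gaussian coordinates itself.

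We have not optimized $C$, so (2) improves on [1] once $s$ exceeds a fixed power of $\log m$.

## IV. Dynamics Analysis

The proof proceeds as follows.

1. **Stage I, $t\le T$.**
   - *State evolution.* Three induction hypotheses determine the motion of each node (Lemma 2).
   - *Transport.* The nodes are weakly coupled (Lemma 3), so trajectories can be moved at a controlled cost in probability (Lemmas 4 and 5).
   - *Induction.* The hypotheses propagate (Lemmas 6–8).
2. **Stage II, $t\ge T$.** A deterministic local argument applies.

Set
$$\nu=\mu\sqrt{s/m},\quad\delta=\nu\sqrt n,\quad R=C_0L^2,\quad\epsilon_p=L^{C_p}\kappa\delta\quad(p=1,2,3).$$
We first fix a small $c_0$ and a large $C_0$, and then $C_1\ll C_2\ll C_3\ll C$. Constants in $\lesssim$ and $\preceq$ may depend on $c_0,C_0$, but not on $C_1,C_2,C_3,C$. The constant in $O(c_0)$ is absolute.

A quantity is *negligible* if it is at most $L^a\kappa^2\delta$ with $a$ independent of $C$. By (2), it is then below any prescribed negative power of $L$. Condition (2) also makes $m$ as large as needed.

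### A. Rescaled Dynamics

Write $\bar h_i\bar x_i^{\mathsf H}=\lambda_i\bar u_i\bar v_i^{\mathsf H}$ with unit vectors $\bar u_i,\bar v_i$, so that $\kappa^{-2}\le\lambda_i\le1$. Let $\eta'=\eta/(1-\eta)$. At time $t$ put
$$z_i=(H_i,X_i)=\frac{(h_i^t,x_i^t)}{(1-\eta)^t},\quad\ell_i=\frac{\lambda_i}{(1-\eta)^{2t}},\quad g_i=\eta'\ell_i,\quad w_i=\max\{1,\sqrt{\ell_i}\}.$$
We usually omit $t$, and a superscript $+$ denotes the next time. Let $w_*=\max_iw_i$ and $w_\circ=\min_iw_i$. Then $w_*\le\kappa w_\circ$. In time, $w_i/w_\circ$ is nondecreasing and $w_i/w_*$ is nonincreasing. For $t\le T$ we have $w_*\le m^{21}$.

Define
$$\mathcal D=\mathcal I-\mathcal A^*\mathcal A,\quad E_i=H_iX_i^{\mathsf H}-\ell_i\bar u_i\bar v_i^{\mathsf H},\quad r=\mathcal AE,\quad W=\mathcal DE .$$
The inversion $\iota(x)=x/\|x\|^2$ satisfies
$$\|\iota(x)-\iota(x')\|=\|x-x'\|/(\|x\|\|x'\|).\tag{3}$$
The update (1) becomes
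$$z_i^+=\big(H_i+g_i\bar u_i\bar v_i^{\mathsf H}\iota(X_i),\ X_i+g_i\bar v_i\bar u_i^{\mathsf H}\iota(H_i)\big)+\eta'\mathcal C_i(z),\tag{4}$$
where $\mathcal C_i(z)=(W_i\iota(X_i),W_i^{\mathsf H}\iota(H_i))$. The first term is the population map.

Decompose $H_i=\alpha_i\bar u_i+P_i$ and $X_i=\beta_i\bar v_i+Q_i$ orthogonally, and put $p=P-P^0$ and $q=Q-Q^0$. Let
$$U_i=\mathrm{span}(\bar u_i,P_i^0),\quad V_i=\mathrm{span}(\bar v_i,Q_i^0),\quad\mathcal T=\{Y:\Pi_{U_i}^\perp Y_i\Pi_{V_i}^\perp=0\ \ \forall i\}.$$
A tuple $u$ is *basic* if $u_i\in U_i$ and $\|u\|_{\max}\le1$. Basic tuples $v$ are defined with $V_i$.

Let $M=\lceil sTL^2\rceil$, so that $M\preceq s$ and $MK\le m$. Partition $\{1,\dots,m\}$ into intervals $I$, called blocks, of length between $M$ and $2M$. We measure incoherence jointly over all nodes:
$$\|u\|_B=\max_j\Big(\sum_i|b_j^{\mathsf H}u_i|^2\Big)^{1/2},\quad\|v\|_A=\max_I\frac{\|[a_{ij}^{\mathsf H}v_i]_{j\in I,\,i\le s}\|}{\sqrt M},\quad\|r\|_\flat=\max_I\frac{\|r_I\|}{\sqrt M}.$$

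**Lemma 1.** *With probability at least $1-m^{-20}$, the following hold for all indices, blocks, tuples $u,v$ and vectors $r\in\mathbb C^m$.*

- (a) $|\alpha_i^0|+|\|P_i^0\|-1|\lesssim\sqrt{L/K}$, $\ |\beta_i^0|+|\|Q_i^0\|-1|\lesssim\sqrt{L/N}$, *and* $\|a_{ij}\|\lesssim\sqrt N$. *Basic tuples satisfy* $\|u\|_B\preceq\nu$ *and* $\|v\|_A\lesssim1$.
- (b) $\|\Pi_{\mathcal T}\mathcal D\Pi_{\mathcal T}\|\preceq\delta$, $\ \|\mathcal A_i\|^2\preceq1+KN/m$, *and* $\|\mathcal A\|^2\preceq n$. *For basic* $u,v$, $\ \|u_iv_i^{\mathsf H}-\mathcal A_i^*\mathcal A_i(u_iv_i^{\mathsf H})\|\preceq\delta$.
- (c) $\|\mathcal A(uv^{\mathsf H})\|\preceq\min\{\|u\|\|v\|_A,\ (\|u\|_{\max}+\sqrt n\|u\|_B)\|v\|\}$.
- (d) $\|\mathcal A(uv^{\mathsf H})_I\|\preceq\min\{\delta\|u\|\|v\|_A,\ (\delta\|u\|_{\max}+\sqrt n\|u\|_B)\|v\|\}$, *and* $\|\mathcal A(uv^{\mathsf H})\|_\flat\preceq\|u\|_B\|v\|_A$.
- (e) $\|\mathrm{diag}(r)B\|\preceq\|r\|_\flat$, $\ \|\mathcal A_i^*r\|\preceq\|r\|+\sqrt n\|r\|_\flat$, *and* $\|((\mathcal A_i^*r)v_i)_i\|_B\preceq\|r\|_\flat\|v\|_A$.
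- (f) $\|v\|_A\lesssim\|v\|_{\max}+\sqrt{N/M}\,\|v\|$.
- (g) *For basic* $v,\tilde v$, $\ \|((\mathcal D(uv^{\mathsf H}))_i\tilde v_i)_i\|_B\preceq\delta\|u\|_B$.

*Proof.* See Appendix A. ∎

### B. Induction Hypotheses and State Evolution

Let $\rho_i=\mathrm{Re}(\alpha_i\beta_i^*)$. The *escape time* $\tau_i$ is the first time at which $\rho_i\ge c_0$. The *deadline* $t_i$ is the last time at which $\ell_i\le R$. The hypotheses at time $t$ are:

- **(I)** $\|p\|_{\max},\|q\|_{\max}\le T\epsilon_1$, $\ \|q\|_A\le\epsilon_2$, and $\|p\|_B\le\nu$.
- **(N)** $\|\mathcal C_i(z)\|\le\epsilon_1$ and $\|W_i\|\le\kappa\epsilon_3w_i$ for all $i$.
- **(E)** Every node with $t_i\le t$ has $\tau_i\le t_i$.

Let $\mathcal G_t$ be the event that Lemma 1 holds and that all three hypotheses hold at times $0,\dots,t$. Thus $\mathcal G_{-1}$ is the event of Lemma 1.

**Lemma 2.** *Let $t\le T$. On $\mathcal G_{t-1}$, every node satisfies, up to time $t$,*
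$$\|H\|^2,\|X\|^2=(1+O(1/L))(1+\rho),\qquad\ell\le(1+O(1/L))R(1+\rho),$$
$$1+\rho\lesssim w^2,\qquad|\mathrm{Im}(\alpha\beta^*)|\lesssim(1+\rho)/L,\qquad|\alpha\beta^*-\ell|\lesssim L^{3/2}w .$$
*For each step between $\tau$ and $t$, moreover, $\rho^+-\rho\ge c_0g$.*

*Proof.* See Appendix B. ∎

### C. Coupling Between Nodes

Call a tuple *regular* if, up to a factor $\preceq1$, it is a basic tuple plus a remainder satisfying
$$\|u'\|_{\max}\le\epsilon_2\ \text{ and }\ \|u'\|_B\le\nu,\qquad\text{respectively}\qquad\|v'\|_{\max}+\|v'\|_A\le\epsilon_2 .$$
A *tangent of size $\zeta$* is a sum of boundedly many tuples $uv^{\mathsf H}$, in each of which one factor is regular and the other has norm $\preceq\zeta$.

By Lemma 1(c), such a tangent is an element of $\mathcal T$ plus a remainder $Y$ with $\|Y\|+\|\mathcal AY\|\preceq\epsilon_2\zeta$. By Lemma 1(b),(d), tangents $\Theta,\Theta'$ of sizes $\zeta,\zeta'$ therefore obey
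$$\|\mathcal A\Theta\|\preceq\zeta,\qquad\|(\mathcal A\Theta)_I\|\preceq\delta\zeta,\qquad|\langle\Theta',\mathcal D\Theta\rangle|\preceq\epsilon_2\zeta\zeta' .\tag{5}$$

Call a state *regular* if it satisfies (I) up to a constant factor, together with $w_i\preceq\|H_i\|,\|X_i\|\preceq w_i$ and $|\alpha_i\beta_i^*-\ell_i|\preceq w_i$. For the true iterates, Lemma 2 supplies the last two conditions. In a regular state the tuples $P$, $Q$, $H/w$, $X/w$, $w\iota(H)$ and $w\iota(X)$ are regular. From
$$E_i=(\alpha_i\beta_i^*-\ell_i)\bar u_i\bar v_i^{\mathsf H}+\alpha_i\bar u_iQ_i^{\mathsf H}+P_iX_i^{\mathsf H}\tag{6}$$
and Lemma 1(d), we get, for every set $\mathcal S$ of nodes,
$$\Big\|\sum_{i\in\mathcal S}\mathcal A_iE_i\Big\|_\flat\preceq\nu w_* .\tag{7}$$

For positive weights $\omega_i$, let $\|z\|_\omega=\|(\omega_iz_i)_i\|$. The weights are *admissible* if $\max_i(\omega_i/w_i)\le\kappa\min_i(\omega_i/w_i)$. Constant weights are admissible at all times.

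**Lemma 3.** *If $z,\tilde z$ are regular, $z$ satisfies (N), and $\omega$ is admissible, then*
$$\|\mathcal C(z)-\mathcal C(\tilde z)\|_\omega\preceq\kappa\epsilon_3\|z-\tilde z\|_\omega,\qquad\|D\mathcal C(z)\|_{\omega\to\omega}\preceq\kappa\epsilon_3 .$$

*Proof.* The first component of $\mathcal C_i(z)-\mathcal C_i(\tilde z)$ is
$$W_i(\iota(X_i)-\iota(\tilde X_i))+(\mathcal D(E-\tilde E))_i\,\iota(\tilde X_i).$$
The first term is controlled by (N) and (3). For the second,
$$E-\tilde E=(H-\tilde H)X^{\mathsf H}+\tilde H(X-\tilde X)^{\mathsf H}$$
is a tangent of size $\max_i(w_i/\omega_i)\|z-\tilde z\|_\omega$. Test it against $(\omega_iu_i\iota(\tilde X_i)^{\mathsf H})_i$ with $\|u\|=1$, which is a tangent of size $\max_i(\omega_i/w_i)$, and apply (5). The second component is treated in the same way. So is the derivative, with a direction in place of $z-\tilde z$ and $\tilde z=z$ in the other factors. ∎

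### D. Transport of Trajectories

Condition on the complex lines spanned by the $P_i^0$ and $Q_i^0$. The initial point then lies in $\mathcal U=\prod_i(U_i\times V_i)\cong\mathbb C^{4s}$ and has density
$$\phi\propto\prod_i\|P_i\|^{2K-4}\|Q_i\|^{2N-4}e^{-K\|H_i\|^2-N\|X_i\|^2}.\tag{8}$$

Fix a horizon $t\le T$. A *path* is any $Z=(z^0,\dots,z^t)$ with $z^0\in\mathcal U$. For $t'<t$, let $G(Z)^{t'}$ be $z^{t'+1}$ minus the right side of (4) at $z^{t'}$. The trajectories of the algorithm are the solutions of $G=0$.

**Lemma 4.** *On $\mathcal G_{t-1}$, the derivative $DG$ has a right inverse of norm $\preceq1$, for any fixed weights admissible at all times before $t$. The same holds after deleting the rows and columns of one node. If $\tau_i\ge t$, the kernel of $DG$ contains a vector of unweighted norm $\preceq1$ whose components satisfy $\mathrm{Re}\,\dot\alpha_i^t\ge1$ and $\mathrm{Re}\,\dot\beta_i^t\ge1$.*

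*Proof.* See Appendix C. ∎

In the next lemma, a set of solutions of $G=e$ is measured by the probability of its initial points.

**Lemma 5.** *(a) Let $\mathcal V$ be a smooth vector field on an open set of paths, with $DG[\mathcal V]=e$ constant. Suppose that the flow lines from a set $\mathcal B$ of trajectories exist up to time $\varsigma$, and that $\int_0^\varsigma(\mathrm{div}\,\mathcal V+\mathcal V\log\phi)\ge x$ along each. Then the image of $\mathcal B$ has probability at least $e^x\,\mathbb P(\mathcal B)$ under the recursion $G=\varsigma e$. The same holds when a matrix $A_k$ is included among the variables and its density is included in $\phi$.*

*(b) There is an absolute constant $c_*\ge20$, independent of $C_0$, with the following property. Put $\varsigma_0=m^{-c_*}$. Let $\Phi$ be $G$ or $(G,\psi)$, where $\psi$ is a smooth real function with bounded first and second derivatives within distance $1/4$ of $\mathcal B$. Suppose that $\mathcal B\subset\mathcal G_{t-1}$ and that $\|(D\Phi)^\dagger\|\preceq1$ on $\mathcal B$. For constant $f$ with $\|f\|\le1$ and $\varsigma\le\varsigma_0$, the time-$\varsigma$ flow of $(D\Phi)^\dagger f$ moves each path of $\mathcal B$ by $\preceq\varsigma$. The image has probability at least $\mathbb P(\mathcal B)/2$.*

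*Proof.* (a) The map $Z\mapsto(z^0,G(Z))$ is triangular with identity diagonal, so it is injective and preserves volume. In these coordinates the flow translates $G$ by a constant. Its Jacobian, which is $\exp\int\mathrm{div}\,\mathcal V$ by Liouville's formula, thus equals the Jacobian of the induced map on $z^0$. Flows are injective, so a change of variables proves the claim. Adding $A_k$ to the coordinates changes nothing.

(b) Within distance $1/4$ of these paths, the norms of all $P_i,Q_i$ are bounded below. Hence $DG$, $D^2G$, $\nabla\log\phi$ and the dimension are bounded by an absolute power of $m$. On a neighborhood of inverse polynomial radius, $\|(D\Phi)^\dagger\|$ at most doubles, and the integrand in (a) is polynomially bounded. Choose $c_*$ large. ∎

### E. Establishing the Induction Hypotheses

Each of the next three statements holds for $0\le t\le T$, outside an event of probability $O(sm^{-20})$. They are proved in Appendices D, E and F.

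**Lemma 6.** *On $\mathcal G_{t-1}$, hypothesis (I) holds at time $t$.*

**Lemma 7.** *On $\mathcal G_{t-1}$, if (I) holds at time $t$, then so does (N).*

**Lemma 8.** *On $\mathcal G_{t-1}$, hypothesis (E) holds at time $t$.*

### F. Proof of Theorem 1

Lemmas 1 and 6–8 give $\mathbb P(\mathcal G_T)\ge1-m^{-10}$. Work on this event.

*Stage I.* For $t\le T$, Lemma 2 and (6) give
$$\mathrm{err}_t\lesssim L^{3/2}\max_iw_i/\ell_i\le\kappa^2L^{3/2}(1-\eta)^t .$$
They also show that the unscaled error $\mathsf E=hx^{\mathsf H}-\bar h\bar x^{\mathsf H}$ satisfies $\|\mathsf E^T\|\lesssim\sqrt sL^{3/2}(1-\eta)^T$. In particular $\|\mathsf E^T\|\le m^{-19}$.

*Stage II.* Allow any step $\eta\le1/2$. By (1),
$$\mathsf E_i^+=\mathsf E_i-\eta(\Pi_{h_i}\Xi_i+\Xi_i\Pi_{x_i})+\eta^2\,\Xi_i\iota(x_i)\iota(h_i)^{\mathsf H}\Xi_i,\qquad\Xi=\mathcal A^*\mathcal A\mathsf E .$$
Let $(\mathcal PY)_i=\Pi_{\bar u_i}Y_i+Y_i\Pi_{\bar v_i}$. Its range $\bar{\mathcal T}$ lies in $\mathcal T$, and its eigenvalues there are $1$ and $2$.

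Suppose $\|\mathsf E\|\le2m^{-19}$. The sines of the angles from $h_i$ to $\bar u_i$ and from $x_i$ to $\bar v_i$ are at most $\|\mathsf E_i\|_F/\lambda_i$. Since $\kappa^2\le m$ and $\|\mathcal A\|^2\le m$,
$$\|\Pi_{\bar{\mathcal T}}^\perp\mathsf E\|\lesssim m\|\mathsf E\|^2,\qquad\mathsf E^+=\mathsf E-\eta\mathcal P\mathcal A^*\mathcal A\mathsf E+O(\eta m^3\|\mathsf E\|^2).$$
Lemma 1(b) now yields $\|\Pi_{\bar{\mathcal T}}\mathsf E^+\|\le(1-\eta/2)\|\Pi_{\bar{\mathcal T}}\mathsf E\|$. By induction,
$$\|\mathsf E^t\|\le2\|\mathsf E^T\|(1-\eta/2)^{t-T}.$$
This proves item 3. It also proves item 1, because $\sqrt s(1-\eta)^T\le(1-\eta/2)^T$ when $\eta=L^{-3}$.

For item 2, rescale $(h_i,x_i)$ so that $x_i$ is the projection of $\bar x_i$ onto its own line. Then $\|x_i-\bar x_i\|\le\mathrm{err}_t\|\bar x_i\|$. Also $\mathsf E_ix_i=(h_i-\bar h_i)\|x_i\|^2$, so $\|h_i-\bar h_i\|\le2\,\mathrm{err}_t\|\bar x_i\|$. The optimal alignment therefore has $\|c_ix_i-\bar x_i\|\le\sqrt5\,\mathrm{err}_t\|\bar x_i\|$. Sum over $i$. ∎

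## V. Conclusion

Randomly initialized Wirtinger flow solves noiseless BlairComp with a sample size proportional to the number of degrees of freedom, up to logarithms and the factor $\mu^2\kappa^4$ already present in [1]. This holds for any number of nodes. We do not know whether $\kappa^4$ can be removed, as it can for convex relaxation [4]. A sharp logarithmic exponent and noisy measurements are also not addressed here.

## Appendix A: Proof of Lemma 1

We use three standard facts [18], [19]. Each holds with probability at least $1-e^{-x}$, for $x\ge1$.

- A standard Gaussian $d\times d'$ matrix has norm $\lesssim\sqrt{d+d'+x}$.
- A centered Gaussian vector with independent entries of variances $\sigma_j^2$ has norm $\lesssim(\sum_j\sigma_j^2+x\max_j\sigma_j^2)^{1/2}$.
- Let $Y_j$ be independent centered $d\times d$ matrices with $\|Y_j\|\le b$, and suppose $\|\sum\mathbb EY_jY_j^{\mathsf H}\|$ and $\|\sum\mathbb EY_j^{\mathsf H}Y_j\|$ are at most $\sigma^2$. Then $\|\sum Y_j\|\lesssim\sigma\sqrt{x+\log d}+b(x+\log d)$.

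We apply the third fact, matrix Bernstein, to outer products of Gaussian vectors. Each squared norm is first truncated at a large multiple of $L$ times its mean. This changes probabilities and expectations by an arbitrarily small power of $m$.

*Part (a).* The first claims are Gaussian tail bounds. Next, $\|\Pi_{U_i}b_j\|^2\lesssim(\mu^2+L)/m$, which bounds $\|u\|_B$. Let $\gamma_j\in\mathbb C^{2s}$ list the coordinates of the $\Pi_{V_i}a_{ij}$ in orthonormal bases. These vectors are independent and standard Gaussian. For basic $v$, the matrix $[a_{ij}^{\mathsf H}v_i]_{j\in I}$ is $[\gamma_j^{\mathsf H}]_{j\in I}$ times a contraction, which bounds $\|v\|_A$.

*Part (b).* We have $\mathcal A^*\mathcal A=\sum_j\varphi_j\varphi_j^*$ with $\varphi_j=(b_ja_{ij}^{\mathsf H})_i$, and this sum has mean $\mathcal I$. Moreover $\mathbb E\|\Pi_{\mathcal T}\varphi_j\|^2\preceq\delta^2$, and each component of $\varphi_j$ has mean squared Frobenius norm $KN/m$. Matrix Bernstein gives the first three bounds.

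For the last bound it suffices to treat basis vectors $u_i,v_i$. The action on $v_i$ is covered by the first bound. The matrix $A_i\Pi_{v_i}^\perp$ is independent of $r=\mathcal A_i(u_iv_i^{\mathsf H})$, and $\|r\|_\infty\preceq\mu/\sqrt m$. Hence $\|B^{\mathsf H}\mathrm{diag}(r)A_i\Pi_{v_i}^\perp\|\preceq\mu\sqrt{n/m}$.

*Part (f).* Since $N\ge L$, a union bound gives $\|[A_{i,I}]_{i\in\mathcal S}\|^2\lesssim M+|\mathcal S|N$ for all $I$ and $\mathcal S$. Here $A_{i,I}$ consists of the rows of $A_i$ in $I$. Integrating over the level sets of $|c_i|^2$ gives, for every $c\in\mathbb C^s$,
$$\|[c_iA_{i,I}]_{i\le s}\|\lesssim\sqrt M\|c\|_\infty+\sqrt N\|c\| .\tag{9}$$
Take $c_i=\|v_i\|$.

*Parts (c)–(e).* We have $|b_j^{\mathsf H}b_l|\le\Omega_{jl}:=\min\{K/m,1/|j-l|\}$, with cyclic distance. Put $\Omega_{Il}=\max_{j\in I}\Omega_{jl}$. Since $MK\le m$,
$$\sum_l\Omega_{Il}\lesssim L,\qquad M\sum_I\Omega_{Il}\lesssim L .\tag{10}$$
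The vectors $\hat u_j=(b_j^{\mathsf H}u_i)_i$ satisfy $\hat u_j=\sum_l(b_j^{\mathsf H}b_l)\hat u_l$. Therefore, using (9),
$$\|\mathcal A(uv^{\mathsf H})_I\|\lesssim\sum_l\Omega_{Il}\min\big\{\sqrt M\|v\|_A\|\hat u_l\|,\ (\sqrt M\|\hat u_l\|_\infty+\sqrt N\|\hat u_l\|)\|v\|\big\}.$$
We have $\|\hat u_l\|\le\min\{\|u\|_B,\sqrt{K/m}\|u\|\}$, $\ \|\hat u_l\|_\infty\le\sqrt{K/m}\|u\|_{\max}$, and $\sqrt{MK/m}\preceq\delta$. This proves (d).

Schur's test with (10), and $\sum_l\|\hat u_l\|^2=\|u\|^2$, prove the first bound in (c). The same test proves the first bound in (e). The third bound in (e) follows from (10), because block $I$ contributes at most $M\Omega_{Il}\|r\|_\flat\|v\|_A$ at index $l$.

For the second bound in (e), a union bound shows that every $N$-row submatrix of $A_i$ has norm $\lesssim\sqrt{NL}$. For a unit vector $x$, the $N$ largest entries of $A_ix$ thus have norm $\lesssim\sqrt{NL}$, and each other entry is $O(\sqrt L)$. Hence
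$$\|\mathcal A_i^*r\|\lesssim\sqrt{NL}\,\|\mathrm{diag}(r)B\|+\sqrt L\,\|r\| .$$

For the second bound in (c), take $u,v$ supported on $\mathcal S$ with $\|u\|_{\max},\|v\|_{\max}\le1$. The entries of $\mathcal A(uv^{\mathsf H})$ are independent Gaussians, with variances at most $\|u\|_B^2$ and total variance at most $|\mathcal S|$. A union bound over supports and $m^{-10}$-nets gives, uniformly,
$$\|\mathcal A(uv^{\mathsf H})\|\lesssim\sqrt{|\mathcal S|}\,(1+\sqrt{nL}\|u\|_B).$$
For general $v$, order the nodes by decreasing $\|v_i\|$ and form groups of sizes $1,2,4,\dots$. There are $O(L)$ groups, and each has $\sqrt{|\mathcal S|}\max_{i\in\mathcal S}\|v_i\|\le\|v\|$. Summing over the groups and using homogeneity proves the claim.

*Part (g).* Up to contractions on the left and right, the vector at index $l$ is
$$\sum_{l'}\Big[\sum_jc_j(I-\gamma_j\gamma_j^{\mathsf H})^{\mathsf T}\Big]\hat u_{l'},\qquad c_j=(b_l^{\mathsf H}b_j)(b_j^{\mathsf H}b_{l'}).$$
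One of $|l-j|$ and $|j-l'|$ is at least $|l-l'|/2$, so $|c_j|\le2\Omega_{ll'}(\Omega_{lj}+\Omega_{jl'})$. By matrix Bernstein, the bracket has norm $\preceq\sqrt s\|c\|+s\|c\|_\infty\lesssim\Omega_{ll'}\sqrt{sK/m}$. Sum over $l'$. ∎

## Appendix B: Proof of Lemma 2

We use induction on time. Put $\sigma=\|H\|^2$, $\sigma'=\|X\|^2$, $\pi=\alpha\beta^*$, and
$$\gamma=\frac g{\min\{\sigma,\sigma'\}},\qquad\chi=g\Big(\frac{|\alpha|^2}\sigma+\frac{|\beta|^2}{\sigma'}\Big).$$
The induction hypothesis gives $\gamma\lesssim\eta R\lesssim1/L$ and $w\preceq\sqrt\sigma\lesssim w$. By Lemma 1(a) and (N), $\|P\|,\|Q\|=1+O(1/L)$ and $|\alpha^0|,|\beta^0|\lesssim1/L$. From (4),
$$\alpha^+=\alpha+g\beta/\sigma'+O(\eta\epsilon_1),\qquad\beta^+=\beta+g\alpha/\sigma+O(\eta\epsilon_1).\tag{11}$$
Consequently
$$\pi^+=\pi+\chi+\frac{g^2\pi^*}{\sigma\sigma'}+O(\eta\epsilon_1w),\qquad\frac{\sigma^+}\sigma=1+\frac{2g\rho}{\sigma\sigma'}+\frac{g^2}{\sigma\sigma'}\Big(1-\frac{\|Q\|^2}{\sigma'}\Big)+O(\eta\epsilon_1),\tag{12}$$
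and symmetrically for $\sigma'$.

*Balance.* The increment of $\log(\sigma/\sigma')$ is
$$(1+O(\gamma))\frac{g^2}{\sigma\sigma'}\Big(\frac{\|P\|^2}\sigma-\frac{\|Q\|^2}{\sigma'}\Big)+O(\eta\epsilon_1).$$
The main term is $O(L^{-2})$. Its sign is opposite to that of $\log(\sigma/\sigma')$ whenever the latter exceeds a large multiple of $1/L$ in modulus. Hence $\sigma/\sigma'=1+O(1/L)$.

*Phase.* In (12), $\mathrm{Im}\,\pi$ is multiplied by a number in $[0,1]$, up to the error term. Thus $|\mathrm{Im}\,\pi|\lesssim\sigma/L$. Since $g^2|\pi|/(\sigma\sigma')\le\gamma\chi$,
$$\rho^+-\rho=(1+O(\gamma))\chi+O(\eta\epsilon_1w).\tag{13}$$
Before escape, (E) gives $w\le\sqrt R$, so $\rho\ge-O(1/L)$. After escape, $\rho\ge c_0$ by induction. Both $|\alpha|^2$ and $|\beta|^2$, and hence $|\pi|$, equal $\sigma-1+O(\sigma/L)$. It follows that $\sigma=(1+O(1/L))(1+\rho)$.

*Growth.* We have $\ell^+-\ell=2g+g^2/\ell\in[2g,3g]$. Summing (13) shows that $\ell\gtrsim1$ at time $\tau$. From then on $\chi\ge\frac32c_0g$, and the error in (13) is a negligible multiple of $g$. So $\rho^+-\rho\ge c_0g$.

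Up to the deadline, $\ell\le R$. After it, (E) gives $\ell^\tau\le R$, and hence $\ell/(1+\rho)\le\max\{R,3/c_0\}=R$.

*Error.* Let $e=\pi-\ell$. We have $\chi-2g=O(\gamma)$ and $\pi^*\ell-\sigma\sigma'=-\pi^*e+O(\sigma)$. So (12) gives
$$|e^+|\le(1+O(\eta\gamma))|e|+O(\gamma+\eta\epsilon_1w).$$
The sum of $\gamma$ over past times is $\lesssim\min\{\ell,L^3\}$. Hence $|e|\lesssim w+\min\{\ell,L^3\}\lesssim L^{3/2}w$. The first of these bounds also gives $1+\rho\lesssim w^2$. ∎

## Appendix C: Proof of Lemma 4

The derivative of (4) is $J+\eta'D\mathcal C$, where $J$ is the derivative of the population map. The second term is negligible by Lemma 3, and $J$ is block diagonal over the nodes. By a Neumann series, it suffices to solve, for one node,
$$d^+=Jd+f,\qquad d^0\in U\times V,$$
linearly in $f$ and up to a negligible defect, with $\|d\|\preceq1$ when $\|f\|\le1$. Recall that $T\preceq1$.

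Write $d=(\dot\alpha,\dot\beta,\dot P,\dot Q)$. The map $J$ fixes $\dot P$ and $\dot Q$. It sends $\dot\alpha$ to
$$\dot\alpha+g\dot\beta/\sigma'-2g\beta\,\mathrm{Re}(\beta^*\dot\beta+Q^{\mathsf H}\dot Q)/\sigma'^2,\tag{14}$$
and acts symmetrically on $\dot\beta$.

*Before escape.* Start from $\dot P=\dot Q=0$. These components remain $\preceq1$. Here $|\alpha|^2,|\beta|^2\le2c_0$, so $\xi_\pm=\dot\alpha\pm\dot\beta$ satisfy
$$\xi_\pm^+=(1\pm g)\xi_\pm+O(c_0g)(|\xi_+|+|\xi_-|)+\tilde f_\pm,\qquad|\tilde f_\pm|\preceq1 .$$
Prescribe $\xi_-=0$ at time $0$ and $\xi_+=0$ at time $\min\{\tau,t\}$. Solve for $\xi_-$ forward and for $\xi_+$ backward. The sums $\sum g\prod(1-g)$ and $\sum g\prod(1+g)^{-1}$ telescope and are at most $1$. The middle term therefore acts with norm $O(c_0)$ in the supremum norm, and there is a solution of size $\preceq1$.

If $\tau\ge t$, take instead $f=0$ and terminal value $\xi_+=4$. Then $|\xi_-|=O(c_0)$. Correcting the negligible coupling defect with the right inverse gives the kernel vector.

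*After escape.* The population map commutes with $(H,X)\mapsto(e^cH,e^{-c^*}X)$. So $\Gamma_c=(cH,-c^*X)$ satisfies
$$J\Gamma_c=\Gamma_c^++O(\eta\epsilon_1|c|).\tag{15}$$
At each time $t'\ge\tau$, subtract from $d$ the vector $\Gamma_{c(t')}$ that makes $\dot\alpha=0$. By Lemma 2, $|\alpha|^2$, $|\beta|^2$, $\sigma$ and $\sigma'$ are now all comparable to $\rho$. The subtraction is therefore a bounded operation.

Starting from $\dot\alpha=0$ and omitting $f$, formula (14) gives
$$\dot\alpha^+=-g\beta^2\dot\beta^*/\sigma'^2+O(g\rho^{-3/2}\|d\|),\qquad\dot\beta^+=\dot\beta+O(g\rho^{-3/2}\|d\|).$$
The next subtraction has $c=\dot\alpha^+/\alpha^+=O(g\rho^{-3/2}\|d\|)$, and it changes $\dot P,\dot Q$ by $O(|c|)$. Up to $O(g\rho^{-3/2}\|d\|)$, the new $\dot\beta$ is the old one multiplied by
$$1-\frac{g(\beta^*)^2\beta^+}{\sigma'^2(\alpha^+)^*}=1-\frac{g\rho}{\sigma'^2}(1+O(1/L)),$$
which has modulus at most $1$. Thus
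$$\|d^+\|\le(1+O(g\rho^{-3/2}))\|d\|+O(1).$$
Since $\rho^+-\rho\ge c_0g$ and $\rho^+\lesssim\rho$, we have $\sum g\rho^{-3/2}\lesssim1$. Hence $\|d\|\preceq1$ and $|c(t')|\preceq(\rho^{t'})^{-1/2}$.

Finally, for every $t''\ge0$, replace $d^{t''}$ by $d^{t''}-\sum_{t'>t''}\Gamma^{t''}_{c(t')}$. By (15), this cancels the subtractions in the recursion, up to a negligible defect. The added terms are $\preceq1$, since $1+\rho^{t''}\lesssim\rho^{t'}$. At time $0$ they lie in $U\times V$. ∎

## Appendix D: Proof of Lemma 6

The bounds on $\|p\|_{\max}$ and $\|q\|_{\max}$ follow by summing (N).

*The bound on $\|p\|_B$.* At earlier times, (6) expresses $E/w_*$ as three products of regular tuples, and $w_\circ\iota(X)$ is regular. Apply Lemma 1(g) when both factors in $\mathbb C^N$ are basic, and Lemma 1(d),(e) otherwise. This gives
$$\|(W_i\iota(X_i))_i\|_B\preceq\kappa\epsilon_2\nu .$$
Projecting away from $\bar u_i$ adds at most $\epsilon_1\nu$. Summing over time gives $\|p^t\|_B\le\nu$.

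*Auxiliary sequences.* Round all overlaps $(\alpha_i^{t'},\beta_i^{t'})$, $t'\le t$, to a grid of mesh $m^{-100}$. By Lemma 2, the rounded array lies in a fixed set of $\exp(O(sTL))$ arrays.

For each array in this set and each block $I$, define a sequence $\tilde z$ as follows.

- Its overlaps are prescribed by the array.
- Its perpendicular parts start at $(P^0,Q^0)$ and follow (4), with the samples in $I$ deleted from $\mathcal A$. Denote the resulting coupling by $\mathcal C^\circ$.
- After each step, $(\tilde p,\tilde q)$ is projected onto the closed convex set defined by (I), with block $I$ omitted from $\|\cdot\|_A$. At the last step, we project only onto the constraints on $\|\cdot\|_{\max}$.

This sequence is independent of the samples in $I$. At each time, with probability at least $1-e^{-M}$,
$$\|[a_{ij}^{\mathsf H}\tilde q_i]_{j\in I,\,i\le s}\|\lesssim\sqrt M\,T\epsilon_1 .\tag{16}$$
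Since $M\ge sTL^2$, this holds for all arrays, blocks and times outside probability $m^{-20}$.

*The bound on $\|q\|_A$.* Select the array obtained from the true trajectory. By (16), $\tilde z$ is regular at times before $t$. The block bound in (5), together with (7), gives
$$\|\mathcal C(\tilde z)-\mathcal C^\circ(\tilde z)\|\preceq\delta\|\tilde r_I\|/w_\circ\preceq\kappa\delta\nu\sqrt M .$$
Let $d$ be the distance between the perpendicular parts of $z$ and $\tilde z$. The projections are nonexpansive and fix the true perpendicular parts. So Lemma 3 gives
$$d^+\le(1+1/T)d+\|\mathcal C(\tilde z)-\mathcal C^\circ(\tilde z)\|+m^{-50}.\tag{17}$$
Hence $d\preceq\kappa\delta\nu\sqrt M$ at time $t$. Apply (16) to $\tilde q$ and Lemma 1(f) to $q-\tilde q$, for each block. The result is $\|q^t\|_A\preceq\epsilon_1+\kappa\delta^2$. Since $C_2\gg C_1$, we get $\|q^t\|_A\le\epsilon_2$. ∎

## Appendix E: Proof of Lemma 7

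Fix a node $k$ and put $r_{-k}=\sum_{i\ne k}\mathcal A_iE_i$. We will find, at time $t$, a decomposition
$$r_{-k}=\tilde r+\mathcal A\Theta,\qquad\|\mathcal A_k^*\tilde r\|\preceq\delta w_*,\tag{18}$$
where $\Theta$ is a tangent of size $\kappa\epsilon_2w_k$, with $\Theta_k=0$ and $\|\mathcal A\Theta\|_\flat\preceq\nu w_*$.

This suffices. Reset $\Theta_k=p_kX_k^{\mathsf H}+(H_k-p_k)q_k^{\mathsf H}$, which preserves both bounds on $\Theta$. Then $E_k'=E_k-\Theta_k$ has column space in $U_k$, row space in $V_k$ and norm $\preceq w_k$. We have
$$W_k=(E_k'-\mathcal A_k^*\mathcal A_kE_k')-\mathcal A_k^*\tilde r+(\mathcal D\Theta)_k .$$
The first two terms have norm $\preceq\kappa\delta w_k$, by Lemma 1(b) and (18). The last has norm $\preceq\kappa\epsilon_2w_k$, by Lemma 1(e). By (5), it contributes $\preceq\kappa\epsilon_2^2\le\kappa\delta$ to $\mathcal C_k$. Thus $\|W_k\|\preceq\kappa\epsilon_2w_k$ and $\|\mathcal C_k\|\preceq\kappa\delta$, which imply (N).

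### 1) The case $s\le n$

Use the auxiliary sequences of Appendix D, now deleting node $k$ instead of a block. At every step, project onto (I) for the remaining nodes.

The residual $\tilde r$ of such a sequence is independent of $A_k$. A union bound over arrays gives
$$\|\mathcal A_k^*\tilde r\|\lesssim\sqrt{n+M}\,\|\mathrm{diag}(\tilde r)B\| .$$
For the true array this is $\preceq\delta w_*$, by (7), Lemma 1(e) and $M\preceq n$.

Complete $\tilde z$ with the true state of node $k$, which gives a regular state. By (5), deleting $E_k$ changes the coupling of the other nodes by $\preceq\epsilon_2w_k/w_\circ$. This quantity is nondecreasing in time, so (17) gives $d\preceq\epsilon_2w_k/w_\circ$. Then $\Theta=E-\tilde E$ satisfies (18).

### 2) The case $s>n$

The union bound over arrays is now too costly. We prove (18) with $\Theta=0$ by transport.

Condition on the initial lines and on the $A_i$ with $i\ne k$. Let $\Lambda=L^{C'}\sqrt n$, where $C'$ is large and independent of $C_1,C_2,C_3,C$. For unit vectors $u\in\mathbb C^K$ and $v\in\mathbb C^N$, put
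$$F(Z)=\frac{\mathrm{diag}(r_{-k}^t)^{\mathsf H}Buv^{\mathsf H}}{\nu w_*^t},\qquad\text{so that}\qquad\mathrm{Re}\langle F,A_k\rangle=\frac{\mathrm{Re}\,u^{\mathsf H}(\mathcal A_k^*r_{-k}^t)v}{\nu w_*^t}.$$
Let $\mathcal B$ be the event that $\mathcal G_{t-1}$ holds, (I) holds at time $t$, and $\mathrm{Re}\langle F,A_k\rangle\ge\Lambda$. Letting $u,v$ range over $1/4$-nets, it suffices to prove that $\mathbb P(\mathcal B)\le e^{-nL}$.

**Step 1: prescribing the path of node $k$.** Let $e$ be supported on node $k$, with $\|e\|\le\varsigma_0$. By Lemmas 4 and 5(b), the recursion $G=e$ produces a point of $\mathcal B^+$ with probability at least $\mathbb P(\mathcal B)/2$. Here $\mathcal B^+$ consists of the pairs $(Z,A_k)$ with $Z$ within $m^{-10}$ of a trajectory of $\mathcal B$ having the same $A_k$.

Average over $e$ in this ball of $\mathbb C^{nt}$. Given $z^0$ and $A_k$, the map from $e$ to $(z_k^1,\dots,z_k^t)$ is triangular and preserves volume. The ball has volume at least $e^{-O(nTL)}$. On $\mathcal B^+$, these paths of node $k$ lie in a fixed set of volume at most $e^{O(nTL)}$. Therefore
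$$\mathbb P(\mathcal B)\le e^{O(nTL)}\sup_{\mathbf y}\mathbb P_{\mathbf y}(\mathcal B^+).\tag{19}$$
Under $\mathbb P_{\mathbf y}$, node $k$ follows the fixed path $\mathbf y$. The other nodes start at random and follow (4), and $A_k$ is standard Gaussian.

**Step 2: derivative bounds.** Fix $\mathbf y$, and let $Z$ now denote the path of the other nodes. Their equations are
$$G(Z,A_k)^{t'}=z^{t'+1}-(1+\eta')z^{t'}+\eta'S(z^{t'})\big[r_{-k}(z^{t'})+\mathcal A_kE_k^{t'}\big],$$
where $S(z)[r]=((\mathcal A_i^*r)\iota(X_i),(\mathcal A_i^*r)^{\mathsf H}\iota(H_i))_{i\ne k}$.

From now on, norms, adjoints and pseudo-inverses use the weights $\omega_i=w_i^t/w_*^t\in[1/\kappa,1]$. Up to time $t$,
$$1/(\kappa w_*)\le\omega_i/w_i\le1/w_*,$$
with equality on the right at time $t$. In particular the weights are admissible.

Let $\vartheta=\Lambda\sqrt{K/m}$. Let $\mathcal N$ be the set of points within $\vartheta$ in $Z$, and within $\Lambda$ in $\|A_k\|_F$, of a point of $\mathcal B$ whose $k$th path is within $m^{-10}$ of $\mathbf y$. Since $s>n$, the quantity $\kappa^2\vartheta$ is negligible, $\sqrt{KN/m}\le\delta$, and every $\|\mathcal A_i\|\preceq1$.

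On $\mathcal N$, with $S_j$ the restriction of $S$ to the $j$th sample,
$$\begin{gathered}\|S\|\preceq1/w_*,\qquad\|S_j\|\preceq\delta/w_*,\qquad\|DS\|\preceq\kappa/w_*,\\ \|Dr_{-k}\|\preceq\kappa w_*,\qquad\|Dr_{-k}^t\|\preceq w_*^t,\qquad\|D^2r_{-k}\|\preceq\kappa^2,\qquad\|F\|_F\preceq1.\end{gathered}\tag{20}$$
Indeed, the bounds on $DS$ and $D^2r_{-k}$ follow directly from $\|\mathcal A_i\|\preceq1$. Similarly $\|DS_j\|\preceq\kappa\delta/w_*$. The remaining bounds hold on $\mathcal B$ by (5), (7) and Lemma 1(e). They extend to $\mathcal N$ by the derivative bounds, using $\|Bu\|_\infty\le\sqrt{K/m}\le\nu$ for $F$. In the same way, (N) gives $\|\mathcal A_i^*r\|\preceq w_i$ on $\mathcal N$ at times before $t$.

View $D_Z^2G$ as a trilinear form. We claim that
$$\|D_Z^2G\|\preceq\kappa^2,\qquad\|D_Z^2G\text{ with any one argument fixed at a unit vector}\|_{\rm HS}\preceq\kappa^2\sqrt n .\tag{21}$$
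Its terms are of the types $S\,D^2r$, $DS\,Dr$ and $D^2S[r]$. In orthonormal coordinates, and after ordering the arguments, the first two types are sums of boundedly many forms
$$\mathrm{Re}\Big\langle\mathsf Pd_1,\sum_i\mathcal A_i\big((\mathsf P_id_{2i})(\mathsf P_i'd_{3i})^{\mathsf H}\big)\Big\rangle,\qquad\|\mathsf P\|\max_i\|\mathsf P_i\|\|\mathsf P_i'\|\preceq\kappa^2 .$$
The operator norm bound follows from $\|\mathcal A_i\|\preceq1$. With $d_1$ fixed, the Hilbert–Schmidt bound follows from $\|\mathcal A\|\preceq\sqrt n$. With $d_2$ fixed, sum over a basis for $d_3$: node $i$ contributes $\preceq n\kappa^4\|d_{2i}\|^2$ to the squared norm. The case of fixed $d_3$ is the same. The third type is block diagonal, with blocks of dimension $2n$ and norm $\preceq\kappa$. This proves (21).

Put $\mathbf L=D_ZG$. By (20) and (21), on $\mathcal N$ it differs negligibly from its value at the corresponding point of $\mathcal B$. Lemma 4 gives $\|\mathbf L^\dagger\|\preceq1$ on $\mathcal N$.

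**Step 3: a flow and its divergence.** Consider
$$\dot A_k=-F(Z),\qquad\dot Z=V:=\mathbf L^\dagger f,\qquad f^{t'}=\eta'S(z^{t'})\varrho^{t'},$$
where
$$\varrho_j^{t'}=(b_j^{\mathsf H}E_k^{t'}v)(b_j^{\mathsf H}u)^*\,r_{-k,j}^t/(\nu w_*^t).$$
The vector $\mathcal A_kE_k^{t'}$ changes at rate $-\varrho^{t'}$, so the flow preserves $G$. By (20), $\|\varrho^{t'}\|\preceq w_*^{t'}\sqrt{K/m}$, and hence $\|f\|,\|V\|\preceq\sqrt{K/m}$.

Since $F$ does not depend on $A_k$ in these coordinates, the divergence is $\mathrm{tr}\,D_ZV$. Let $\Pi$ project onto $\ker\mathbf L$, which has dimension $O(s)$. Then
$$\mathrm{tr}\,DV=\mathrm{tr}(\Pi DV)+\mathrm{tr}(\mathbf L^\dagger\mathbf N),\qquad\mathbf N:=\mathbf L\,DV=Df-D_Z^2G[V,\cdot].$$
Split $\mathbf N=\mathbf N_1+\mathbf N_2$, where $\mathbf N_2$ comes from differentiating $\varrho$. We bound the three resulting traces.

*The kernel term.* Write $V=\mathbf L^*\xi$ with $\xi=(\mathbf L\mathbf L^*)^{-1}f$. Since $\Pi\mathbf L^*=0$, we have $\Pi DV[d]=\Pi(D\mathbf L[d])^*\xi$. By (21),
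$$|\mathrm{tr}(\Pi DV)|\preceq\sqrt s\,\kappa^2\sqrt{nK/m}\le\sqrt n .$$

*The term $\mathbf N_1$.* Its row $t'$ depends only on the variation at time $t'$. The estimates of Step 2 give $\|\mathbf N_1\|_{\rm HS}\preceq\kappa^2\sqrt{nK/m}$.

Restrict $\mathbf L$ to the perpendicular rows and to the perpendicular columns at times $1,\dots,t$. This is the time-difference operator plus a negligible subdiagonal term. Let $\mathbf K$ be its inverse, extended by zero. Then $\|\mathbf K\|\preceq1$, and $\mathbf K\mathbf N_1$ is strictly lower triangular in time, so it has trace zero.

The operator $I-\mathbf K\mathbf L$ vanishes on perpendicular variations that are zero at time $0$. Hence $\mathbf L^\dagger-\mathbf K=(I-\mathbf K\mathbf L)\mathbf L^\dagger$ has rank $O(sT)$ and norm $\preceq1$. Therefore
$$|\mathrm{tr}(\mathbf L^\dagger\mathbf N_1)|\preceq\sqrt s\,\|\mathbf N_1\|_{\rm HS}\preceq\sqrt n .$$

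*The term $\mathbf N_2$.* Each time and sample contributes an operator of rank at most two. Also $\sum_j|b_j^{\mathsf H}E_kv||b_j^{\mathsf H}u|\le\|E_k\|\preceq w_*$. The bounds on $S_j$ and $Dr_{-k}^t$ in (20) show that $\mathbf N_2$ has nuclear norm $\preceq\delta/\nu=\sqrt n$.

Altogether, the divergence is $\preceq\sqrt n$ in modulus.

**Step 4: the gain in probability.** By (8) and Lemma 1(a), the unweighted gradient of $\log\phi$ on $\mathcal N$ has norm $\preceq\sqrt{sn}+n\kappa\vartheta\preceq\sqrt{sn}$. Along the flow, $\log\phi$ therefore changes at rate $\preceq\kappa\sqrt{snK/m}\le\sqrt n$. The log-density of $A_k$ increases at rate $2\,\mathrm{Re}\langle F,A_k\rangle$.

By (20), the quantity $\mathrm{Re}\langle F,A_k\rangle$ changes at rate $\preceq1+\sqrt{K/m}/\nu\le2$. So there is a constant $a$, independent of $C'$, such that every flow line from $\mathcal B^+$ stays in $\mathcal N$ and keeps $\mathrm{Re}\langle F,A_k\rangle\ge\Lambda/2$ for time $\Lambda/L^a$.

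For large $C'$, the integrand in Lemma 5(a) is then at least $\Lambda/2$. The image has probability at most $1$, so
$$\mathbb P_{\mathbf y}(\mathcal B^+)\le\exp(-nL^{2C'-a}/2).$$
For large $C'$, this and (19) give $\mathbb P(\mathcal B)\le e^{-nL}$. ∎

## Appendix F: Proof of Lemma 8

Fix a node $i$ with $t_i=t$. Condition on the design and on the initial lines. Let $\mathcal B=\mathcal G_{t-1}\cap\{\tau_i>t\}$.

Put $\Delta=\lfloor L^2\rfloor$ and $t'=t-2\Delta$. Since $\ell_i^0\le1$, we have $t\ge3\Delta$. On $[t-3\Delta,t]$,
$$g_i=(1+O(1/L))\eta R,\qquad\eta R=C_0/L .$$

**Step 1: the overlaps are negligible on $[t',t'+\Delta]$.** On $\mathcal B$, let $\xi=|\alpha_i+\beta_i|-|\alpha_i-\beta_i|$. Then $|\xi|\le1$ up to time $t$. By (11),
$$\xi^+\ge\xi+\tfrac12g_i\big(|\alpha_i+\beta_i|+|\alpha_i-\beta_i|\big)-O(\eta\epsilon_1).\tag{22}$$
If $\xi\ge\epsilon_1$, then $\xi$ grows by a factor at least $1+g_i/4$ at each later step. If $\xi\le-\epsilon_1$, then $|\xi|$ grows by this factor at each step backward. Over $\Delta-1$ steps the factor exceeds $m$, whereas $\epsilon_1\ge m^{-1/2}$.

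Hence $|\xi|\le\epsilon_1$ on $[t',t'+\Delta+1]$. Now (22) gives $|\alpha_i|+|\beta_i|\preceq\epsilon_1$ on $[t',t'+\Delta]$.

**Step 2: $\mathcal B$ is thin along a flow.** On paths with horizon $t'$, put
$$\psi=\mathrm{Re}\big(\alpha_i^{t'}/\|P_i^0\|+\beta_i^{t'}/\|Q_i^0\|\big).$$
By Step 1, the kernel vector of Lemma 4 has $D\psi\ge1$. So $D(G,\psi)$ has a right inverse of norm $\preceq1$ on $\mathcal B$. Apply Lemma 5(b) with $f=(0,1)$. This flow maps trajectories to trajectories and increases $\psi$ at unit speed.

Suppose that a point of $\mathcal B$ and its image at time $\varsigma\le\varsigma_0$ both lie in $\mathcal B$. Continue both trajectories by (4), and let $d$ be their difference. Then $\|d^0\|,\|d^{t'}\|\preceq\varsigma$. By (3) and Lemmas 2 and 3,
$$\|d^+\|\le\big(1+(1+O(1/L))\eta R\big)\|d\| .$$
Since $\Delta\eta R/L=O(1)$, we obtain $\|d^{t'+j}\|\preceq\varsigma(1+\eta R)^j$ for $j\le\Delta$.

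Let $\psi'(d)=\mathrm{Re}(d_{\alpha_i}/\|P_i^0\|+d_{\beta_i}/\|Q_i^0\|)$, with the norms taken from the first trajectory. By Step 1, $\psi'(d^{t'})\ge\varsigma/2$. By Step 1, (I) and Lemma 3,
$$\psi'(d^+)=\Big(1+\frac{g_i}{\|P_i^0\|\|Q_i^0\|}\Big)\psi'(d)+(\text{negligible})\cdot\|d\| .$$
The product of the first $j$ factors in parentheses is comparable to $(1+\eta R)^j$. The accumulated error is therefore a negligible fraction of the main term, and
$$1\ge\psi'(d^{t'+\Delta})\ge\varsigma\,m^{C_0/2}.$$
Thus $\varsigma\le m^{-C_0/2}$.

**Step 3: counting disjoint images.** By Step 2, the images of $\mathcal B$ at the multiples of $2m^{-C_0/2}$ in $[0,\varsigma_0]$ are pairwise disjoint. Each has probability at least $\mathbb P(\mathcal B)/2$. Hence $\mathbb P(\mathcal B)\le4m^{c_*-C_0/2}$, which is at most $m^{-20}$ for large $C_0$. ∎
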